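\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\makeatletter
\def\keywords{\xdef\@thefnmark{}\@footnotetext}
\makeatother
\allowdisplaybreaks

\begin{document}
\title{The critical value of the contact process in high dimensions and on trees of large degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\keywords{AMS 2020 \emph{subject classification.} Primary: 60K35, 60J80, 82C22}
\keywords{\emph{Key words and phrases.} Contact process, critical value, asymptotic expansion, branching random walk}

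\begin{abstract}
For the nearest-neighbour contact process on $\Z^d$, we prove that $1/\lambda_c$ has an expansion in $1/(2d)$ to all orders, with rational coefficients and a factorial bound on the remainder. In particular
\[
\lambda_c=\frac1{2d}+\frac1{(2d)^2}+\frac{7}{3(2d)^3}+\frac{425}{54(2d)^4}+O(d^{-5}),
\]
whereas the classical bounds of Harris, Holley--Liggett and Griffeath agree only in the first term. On the $N$-regular tree the corresponding series converges, and it equals $1/\lambda_c$ for every $N>25$. The proof shows that the mean size of the critical process stays bounded for a very long time, and balances its growth against the births lost through collisions between close relatives.
\end{abstract}

\section{Introduction and the main results}

Let $G$ be either the lattice $\Z^d$ or the tree $\T_N$ in which every vertex has $N\ge3$ neighbours. On $\Z^d$ we set $N=2d$, so that $N$ is always the degree. Write $x\sim y$ for neighbours, and fix an origin $o$. In the contact process on $G$, each infected vertex recovers at rate $1$ and infects each of its neighbours at rate $\lambda$. Let $\xi_t$ be the infected set at time $t$ when $\xi_0=\{o\}$. The critical value is
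\[
\lambda_c=\lambda_c(G)=\inf\{\lambda:\P(\xi_t\ne\emptyset\text{ for all }t)>0\}.
\]
On the tree this is the lower of the two critical values, often written $\lambda_1$. It is also the threshold between logarithmic and exponential extinction times on random $N$-regular graphs \cite{LS17,MV16}. Our aim is to determine $\lambda_c$ when the degree is large.

Let $\gamma_d$ be the probability that simple random walk on $\Z^d$ never returns to its starting point. For $d\ge3$,
\begin{equation}\label{old}
\frac1{2d-1}\le\lambda_c(\Z^d)\le\frac1{2d(2\gamma_d-1)}.
\end{equation}
The lower bound is due to Harris \cite{Har74}, and the upper bound comes from the work of Holley--Liggett \cite{HL81} and Griffeath \cite{Gri83}. Since $\gamma_d=1-1/(2d)+O(d^{-2})$, it follows that
\begin{equation}\label{gap}
1+\frac1{2d}+O(d^{-2})\le 2d\lambda_c(\Z^d)\le1+\frac2{2d}+O(d^{-2}).
\end{equation}
Xue \cite{Xue18} later improved the upper bound to $(2-\gamma_d)/(2d\gamma_d)$, which leaves \eqref{gap} unchanged. To our knowledge the coefficient of $1/d$ has not been identified. On the tree, Pemantle \cite{Pem92} (see also \cite[Part I, Section 4]{Lig99}) proved
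\begin{equation}\label{oldtree}
\frac1{N-1}\le\lambda_c(\T_N)\le\frac1{N-2},
\end{equation}
along with some refinements, but no formula for $\lambda_c(\T_N)$ appears to be known.

More is known for related models. The lace expansion gives $1/d$ expansions to all orders for self-avoiding walk (Hara--Slade \cite{HS95}) and for bond percolation (Van der Hofstad--Slade \cite{HSl05}), and Graham \cite{Gra10} bounded the remainder for self-avoiding walk. For the contact process with long range, the first correction to the critical value was found by Durrett--Perkins \cite{DP99} and Van der Hofstad--Sakai \cite{HS05}. The latter paper mentions the nearest-neighbour asymptotics as a related problem.

Our starting point is the argument of Hong \cite{Hong23} for range-$R$ bond percolation, which builds on \cite{BDS89,DP99,FP16}. There the change in the mean population is written as a branching term minus a collision term. Collisions between close relatives are estimated in a branching envelope, those between distant relatives are discarded, and extinction follows once the mean falls below one. This gives a lower bound on the critical value to first order. We add two things. One is a converse criterion, under which the process survives if its mean doubles early enough. The other is a way of iterating the collision identity, in which each further collision costs a power of $1/N$.

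\begin{theorem}\label{t1}
There are rational numbers $a_0,a_1,\dots$ and a constant $C$ such that for all $d\ge1$ and $K\ge0$,
\begin{equation}\label{main}
\Big|\frac1{\lambda_c(\Z^d)}-2d+\sum_{k=0}^{K-1}\frac{a_k}{(2d)^k}\Big|\le\frac{C^{K+1}K!}{(2d)^K}.
\end{equation}
The $a_k$ are given by the recursion \eqref{rec} below, and $a_0=1$, $a_1=4/3$, $a_2=227/54$. In particular,
\[
\lambda_c(\Z^d)=\frac1{2d}+\frac1{(2d)^2}+\frac{7}{3(2d)^3}+\frac{425}{54(2d)^4}+O(d^{-5}).
\]
\end{theorem}

\begin{theorem}\label{t2}
There are rational numbers $b_0,b_1,\dots$ with $|b_k|\le2\cdot25^k$ such that for every $N>25$,
\[
\frac1{\lambda_c(\T_N)}=N-\sum_{k=0}^\infty\frac{b_k}{N^k}.
\]
The $b_k$ are given by the tree version of \eqref{rec}, and $b_0=1$, $b_1=1/3$, $b_2=13/54$.
\end{theorem}

\begin{remark}
(a) The lower bound in \eqref{gap} is therefore the correct one. Taking $K$ to be a small multiple of $d$ in \eqref{main} determines $\lambda_c(\Z^d)$ up to an error that is exponentially small in $d$. We make no claim about the convergence of $\sum a_k(2d)^{-k}$.

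(b) The cycles of the lattice are first felt in the third term. Indeed, the two theorems give $\lambda_c(\Z^d)-\lambda_c(\T_{2d})=(2d)^{-3}+O(d^{-4})$.
\end{remark}

Throughout the paper we write
\[
s=1/N,\qquad\beta=N\lambda,\qquad m(t)=\E|\xi_t|.
\]
By \eqref{old} and \eqref{gap}, the critical process on $\Z^d$ has $1<\beta\le1+3s$ when $d$ is large.

\medskip
\noindent{\bf Convention on constants.} The letters $c,C,c_0,c_1$ stand for positive absolute constants. The values of $c$ and $C$ may differ between occurrences.

\section{Proof of the expansions}

\subsection{The branching envelope and the collision equations}

We use the graphical construction \cite{Lig99}. Each time line $\{x\}\times[0,\infty)$ carries Poisson recovery marks of rate $1$, and each ordered pair of neighbours carries Poisson arrows of rate $\lambda$. An infection path moves forward in time, may follow arrows, and avoids recovery marks. Let $\xi^x_t$ be the set of vertices reached at time $t$ by infection paths from $(x,0)$.

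If births onto infected vertices are allowed, we obtain a branching random walk that dominates $\xi$. This envelope gives $m(t)\le e^{(\beta-1)t}$, and it shows that $m(t)$ is continuous in $t$ and in $\lambda$. The Markov property and a union bound give $m(t+t')\le m(t)m(t')$.

\begin{lemma}\label{low}
If $\lambda=\lambda_c$, then $m(t)\ge1$ for all $t$.
\end{lemma}
\begin{proof}
If $m(t)<1$, the same is true for some $\lambda>\lambda_c$. For that $\lambda$ we get $\P(\xi_{nt}\neq\emptyset)\le m(t)^n\to0$, a contradiction.
\end{proof}

For a finite nonempty set $B$ of vertices, define
\[
m_t(B)=\sum_x\P(B\subset\xi^x_t).
\]
This is invariant under automorphisms of $G$ and decreasing in $B$. Also $m_t(\{o\})=m(t)$, and $m_0(B)=0$ if $|B|\ge2$. A \emph{move} of $B$ is a pair $(b,y)$ with $b\in B$ and $y\sim b$. Put $B^{b,y}=(B\setminus\{b\})\cup\{y\}$.

\begin{lemma}\label{coll}
For every finite nonempty $B$,
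\begin{equation}\label{hier}
\frac{d}{dt}m_t(B)=-|B|m_t(B)+\lambda\sum_{(b,y)}\big[m_t(B^{b,y})-m_t(B\cup\{y\})\big].
\end{equation}
\end{lemma}
\begin{proof}
The process leaves the event $\{B\subset\xi^x_t\}$ at rate $|B|$. It enters the event along an arrow from $y$ to $b$ exactly when $B^{b,y}$ is infected and $b$ is not. This has probability $\P(B^{b,y}\subset\xi^x_t)-\P(B\cup\{y\}\subset\xi^x_t)$. Now sum the integrated equation over $x$. Each resulting term is at most $m(t)$.
\end{proof}

These are the usual correlation identities (see e.g.\ \cite{Kon94}), summed over the starting point. The terms $m_t(B\cup\{y\})$ count the collisions. If $E$ denotes a pair of neighbours, the case $B=\{o\}$ reads
\begin{equation}\label{first}
m'(t)=(\beta-1)m(t)-\beta m_t(E).
\end{equation}

\subsection{Shapes and ranks}

On the lattice, regard $\Z^d$ as a subset of $\Z^{d+1}$. The \emph{shape} of $B$ is its class under translations, permutations of coordinates and reflections. Its \emph{rank} $r(B)$ is the number of coordinates that are not constant on $B$. A move $(b,y)$ is \emph{inner} if $y-b$ lies along one of these coordinates.

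On the tree, the \emph{hull} of $B$ is the smallest subtree containing $B$. The shape of $B$ is the isomorphism class of the hull with the points of $B$ marked, and $r(B)$ is the number of edges of the hull. A move $(b,y)$ is inner if $y$ belongs to the hull.

In both cases $m_t(B)$ depends on $B$ only through its shape, and only singletons have rank $0$. A move that is not inner is \emph{outer}. Let $\ell(b)$ be the number of inner moves at $b$. For $|B|\ge2$ and $r=r(B)$ we have the following facts.
\begin{itemize}
\item For an outer move, both $B^{b,y}$ and $B\cup\{y\}$ have rank $r+1$, and their shapes do not depend on $y$.
\item For an inner move, $B\cup\{y\}$ has rank $r$, and $B^{b,y}$ has rank $r$ or $r-1$. In the last case we call the move \emph{lowering}.
\item On the lattice, $\ell(b)=2r$ and there are at most $2r$ lowering moves. Indeed, a move makes a coordinate constant only if $b$ is the sole point that disagrees with the others in that coordinate, and there are at most two such moves per coordinate.
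\item On the tree, the lowering moves are the inner moves of the leaves of the hull, so there are at most $|B|$ of them. Also $\sum_{b\in B}\ell(b)\le2|B|$. This is because the sum of $(\text{degree}-2)$ over the hull is $-2$, and unmarked vertices of the hull have degree at least $2$.
\end{itemize}

Let $f$ be a function on shapes, and let $|B|\ge2$. Put $\Delta_bf(B)=f(B^{b,y})-f(B\cup\{y\})$, where $(b,y)$ is an outer move, taken in a larger dimension or degree if necessary. Define
\begin{align*}
Lf(B)&=\frac1{|B|}\sum_{\text{lowering}}f(B^{b,y}),\\
M_0f(B)&=\frac1{|B|}\Big[\sum_{\substack{\text{inner,}\\ \text{not lowering}}}f(B^{b,y})-\sum_{\text{inner}}f(B\cup\{y\})+\sum_{b\in B}\Delta_bf(B)\Big],\\
M_1f(B)&=-\frac1{|B|}\sum_{b\in B}\ell(b)\Delta_bf(B).
\end{align*}
There is one set of operators for lattices and one for trees, and neither depends on $N$. There are $N-\ell(b)$ outer moves at $b$. Hence, if $U(B)=s^{r(B)}f(B)$, then
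\begin{equation}\label{scale}
\frac{s}{|B|}\sum_{(b,y)}\big[U(B^{b,y})-U(B\cup\{y\})\big]=s^{r(B)}(L+sM_0+s^2M_1)f(B).
\end{equation}
On the right, $\Delta_bf(B)$ occurs with the factor $1-s\ell(b)$. So shapes that do not fit in $G$ make no contribution.

\subsection{The equations at the critical point}

Let $\lambda=\lambda_c$. For $T>0$, define
\[
I=\int_0^Tm(t)\,dt,\qquad U(B)=\frac1I\int_0^Tm_t(B)\,dt,\qquad V(B)=s^{-r(B)}U(B).
\]
Averages of this kind describe the process as seen from a typical infected vertex; compare Swart \cite{Swa09}. We have $0\le U\le1$ and $V(\{o\})=1$, and Lemma \ref{low} gives $I\ge T$.

Integrate \eqref{first} over $[0,T]$ to get $1/\beta=1-sV(E)-\eps_0$, where $\eps_0=(m(T)-1)/(\beta I)$. Equivalently,
\begin{equation}\label{lc}
1/\lambda_c=N-V(E)-N\eps_0.
\end{equation}
Next integrate \eqref{hier}, divide by $\beta|B|I$, and use \eqref{scale} and the formula for $1/\beta$. For $|B|\ge2$ this gives
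\begin{equation}\label{stat}
V(B)=(L+sM_0+s^2M_1)V(B)+sV(E)V(B)+s^{-r(B)}\eps(B),
\end{equation}
where $\eps(B)=\eps_0U(B)-m_T(B)/(\beta|B|I)$. Since $\beta\ge1$,
\begin{equation}\label{err}
|\eps_0|\le m(T)/T,\qquad|\eps(B)|\le m(T)/T.
\end{equation}

If the error term is removed, \eqref{stat} has a unique solution in formal power series $v(B)=\sum_kv_k(B)s^k$ with $v(\{o\})=1$. Its coefficients satisfy, for $|B|\ge2$,
\begin{equation}\label{rec}
v_k(B)=Lv_k(B)+M_0v_{k-1}(B)+M_1v_{k-2}(B)+\sum_{j=0}^{k-1}v_j(E)v_{k-1-j}(B),
\end{equation}
where $v_{-1}=v_{-2}=0$. The operator $L$ involves only shapes of smaller rank. So \eqref{rec} determines each $v_k(B)$ in finitely many steps, by induction on $k$ and then on $r(B)$, and the result is rational. We set $a_k=v_k(E)$ for lattices and $b_k=v_k(E)$ for trees.

To compare $V$ with $v$ we need two estimates.

\begin{proposition}\label{p1}
There is $\eta_0>0$ such that for all large $d$, the critical process on $\Z^d$ satisfies $m(t)\le2$ for all $t\le e^{\eta_0d}$.
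\end{proposition}

\begin{proposition}\label{p2}
Let $\lambda=\lambda_c$.

(a) There are $\eta\in(0,\eta_0]$ and $\rho<\infty$ such that for all large $d$, with $T=e^{\eta d}$, we have $V(B)\le\rho^{r(B)}r(B)!$ for all $B\subset\Z^d$.

(b) On $\T_N$ with $N>25$, we have $V(B)\le2^{r(B)}$ for all $B$ and all $T$.
\end{proposition}

We first derive the theorems from these propositions. The values of the first coefficients are left to Section \ref{s5}.

\begin{proof}[Proof of Theorem \ref{t1} assuming Propositions \ref{p1} and \ref{p2}]
We will use
\begin{equation}\label{fact}
n!\,x^n\ge e^{-1/x}\qquad(n\ge0,\ x>0),
\end{equation}
which follows from the power series of $e^{1/x}$. Increase $\rho$ so that $\rho\ge\max(4,4/\eta)$, and put
\[
\Phi(k,r)=(20\rho)^k\rho^r(k+r)!.
\]
For $r\ge1$, and whenever all arguments are nonnegative,
\begin{equation}\label{phi}
\begin{aligned}
r\Phi(k,r-1)&\le\tfrac14\Phi(k,r),\\
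4r\Phi(k-1,r)+2\Phi(k-1,r+1)&\le\tfrac3{20}\Phi(k,r),\\
4r\Phi(k-2,r+1)&\le\tfrac1{10}\Phi(k,r),\\
\sum_{j=0}^{k-1}\Phi(j,1)\Phi(k-1-j,r)&\le\tfrac1{20}\Phi(k,r).
\end{aligned}
\end{equation}
The last line uses $i!(n-i)!\le(n-1)!$ for $1\le i\le n-1$. By the counts of moves given above, the four left-hand sides bound the four terms of \eqref{rec} once the earlier coefficients are bounded by $\Phi$. Induction on $k$ and then on the rank gives
\begin{equation}\label{vk}
|v_k(B)|\le\Phi(k,r(B)).
\end{equation}

Now let $d\ge d_0$ with $d_0$ large, and let $T=e^{\eta d}$. By \eqref{fact},
\[
s^{k+r}\Phi(k,r)\ge e^{-2d/\rho}\ge e^{-\eta d/2}\ge8/T.
\]
So \eqref{err} and Proposition \ref{p1} give
\begin{equation}\label{err2}
|\eps_0|,\ |\eps(B)|\le\tfrac14s^{k+r}\Phi(k,r)\qquad\text{for all }k,r\ge0.
\end{equation}
Define the remainders
\[
R_k(B)=s^{-k}\Big(V(B)-\sum_{j<k}v_j(B)s^j\Big)\quad(k\ge0),\qquad R_{-1}=sR_0.
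\]
We claim that
\begin{equation}\label{rk}
|R_k(B)|\le\Phi(k,r(B))\qquad\text{if }k\ge0\text{ and }k+r(B)\le d.
\end{equation}
For $k=0$ this is Proposition \ref{p2}(a). For $k\ge1$ and singletons, $R_k=0$. For $k\ge1$ and $r=r(B)\ge1$, equations \eqref{stat} and \eqref{rec} give
\begin{align*}
R_k(B)={}&LR_k(B)+M_0R_{k-1}(B)+M_1R_{k-2}(B)\\
&+\sum_{j=0}^{k-2}v_j(E)R_{k-1-j}(B)+R_{k-1}(E)R_0(B)+s^{-k-r}\eps(B).
\end{align*}
Every remainder on the right has order plus rank at most $k+r$. Each also has either a smaller order, or the same order and a smaller rank. We may therefore argue by induction, using \eqref{phi}, \eqref{vk} and \eqref{err2}. When $k=1$, the third line of \eqref{phi} is replaced by $4rs\Phi(0,r+1)\le\frac1{10}\Phi(1,r)$, which holds because $2rs\le1$. The constants add up to $\frac14+\frac3{20}+\frac1{10}+\frac1{20}+\frac14<1$, and \eqref{rk} follows.

By \eqref{lc}, \eqref{err2} and \eqref{rk}, the left side of \eqref{main} is at most $2s^K\Phi(K,1)$ if $d\ge d_0$ and $K<d$. Since $(K+1)!\le2^KK!$, this proves \eqref{main} in that range.

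In the remaining cases $d\le\max(K,d_0)$, so $2de^{2d}\le C^{K+1}$. By \eqref{fact} and $j!(K-j)!\le K!$, we have $j!s^j\le e^{2d}K!s^K$ for $0\le j\le K$. Together with \eqref{vk} and $\sup_d|1/\lambda_c-2d|<\infty$, this bounds $|1/\lambda_c-2d|$ and each $|a_k|s^k$, $k<K$, by $C^{K+1}K!s^K$. Summing these bounds completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t2} assuming Proposition \ref{p2}]
Consider complex functions on all tree shapes, with the norm $\|f\|=\sup_B2^{-r(B)}|f(B)|$. Define $\Psi_sf(\{o\})=1$ and
\[
\Psi_sf(B)=(L+sM_0+s^2M_1)f(B)+sf(E)f(B),\qquad|B|\ge2.
\]
The counts of moves show that $L$, $M_0$ and $M_1$ have norms at most $1/2$, $8$ and $8$. Also $|f(E)|\le2\|f\|$. For complex $s$ with $|s|\le1/25$ we have
\[
\tfrac12+10|s|+8|s|^2\le1,\qquad\tfrac12+12|s|+8|s|^2<0.993.
\]
The first inequality shows that $\Psi_s$ maps the closed unit ball into itself, and the second that it is a contraction there. Its fixed point $f_s$ is a uniform limit of the iterates $\Psi_s^n0$, which are polynomials in $s$. So $f_s(B)$ is analytic for $|s|<1/25$, and its Taylor coefficients solve \eqref{rec}. In particular $f_s(E)=\sum_kb_ks^k$, and Cauchy's estimate gives $|b_k|\le2\cdot25^k$.

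Now fix $N>25$ and $s=1/N$. Morrow, Schinazi and Zhang \cite{MSZ94} proved that $\sup_tm(t)<\infty$ for the critical process on $\T_N$. Let $T\to\infty$ along a sequence for which $V(B)$ converges for every $B$. By \eqref{stat}, \eqref{err} and Proposition \ref{p2}(b), the limit $V_\infty$ has norm at most $1$ and solves $V_\infty=\Psi_sV_\infty$ on the shapes that fit in $\T_N$.

By the observation after \eqref{scale}, $\Psi_s$ acts on functions of these shapes alone, and it is again a contraction of their unit ball. Hence $V_\infty$ is the restriction of $f_s$. Finally, \eqref{lc} gives $1/\lambda_c=N-f_s(E)$.
\end{proof}

The rest of the paper is arranged as follows. Section \ref{s3} proves Proposition \ref{p1} by a second moment argument. Section \ref{s4} proves Proposition \ref{p2} by separating close relatives from distant ones. Section \ref{s5} evaluates the first coefficients.

\section{Second moment bounds and a criterion for survival}\label{s3}

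In this section $G=\Z^d$ and $1\le\beta\le1+3s$. Let $D$ be the uniform distribution on the neighbours of $0$, and let $p_t$ be the transition function of the rate-one random walk with steps $D$. By Fourier inversion, $p_t(x)\le p_t(0)=\varphi(t/d)^d$, where
\[
\varphi(u)=\frac1{2\pi}\int_{-\pi}^\pi e^{-u(1-\cos\theta)}\,d\theta.
\]
The function $\varphi$ is strictly decreasing, with $\varphi(0)=1$, $\varphi'(0)=-1$ and $\varphi(u)=O(u^{-1/2})$. So there is an absolute constant $\kappa>0$ such that
\begin{equation}\label{heat}
p_t(x)\le(1+t/d)^{-\kappa d}\qquad(t\ge0,\ x\in\Z^d).
\end{equation}
Put $\tau_t(x)=\P(x\in\xi_t)$. This function is even. The Markov property and the branching envelope give
\begin{equation}\label{tau}
\tau_{t+t'}\le\tau_t*\tau_{t'},\qquad\tau_t\le e^{(\beta-1)t}p_{\beta t}.
\end{equation}

Call two infection paths \emph{disjoint} if they never occupy the same vertex at the same time. We use the BK inequality for the contact process \cite{BG91} in the following form. The probability that there are disjoint infection paths from $(u,0)$ to $(x,t)$ and from $(v,0)$ to $(y,t)$ is at most $\tau_t(x-u)\tau_t(y-v)$. The next lemma consists of two tree-graph bounds in the manner of Aizenman--Newman \cite{AN84}.

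\begin{lemma}\label{diag}
Suppose that $m(t)\le2$ for $t\le T$. Define
\[
g=\beta\int_0^TD*\tau_t*\tau_t\,dt,\qquad h=\delta_0+2g.
\]
Then for all $t\le T$ and $z,z'\in\Z^d$,
\begin{align}
\sum_x\P(x\in\xi_t,\ x+z\in\xi_t)&\le2h(z),\label{d1}\\
\sum_x\P(x\in\xi^0_T,\ x+z'\in\xi^z_T)&\le\tau_T*\tau_T(z'-z)+2h(z)h(z').\label{d2}
\end{align}
Moreover $\|h\|_1\le1+8\beta T$, and hence $\E|\xi_t|^2\le2+16\beta T$.
\end{lemma}
\begin{proof}
For $z=0$, \eqref{d1} follows from $m(t)\le2$. For $z\ne0$, take infection paths from $(0,0)$ to $(x,t)$ and to $(x+z,t)$, and let $w$ be the last time at which they separate. At time $w$ one path follows an arrow from some $u\in\xi_w$ to a neighbour $v$, while the other stays at $u$. After that they are disjoint. Take the expected number of such arrows, using the independence of the past and the future of $w$ and the BK inequality. The probability in \eqref{d1} is at most
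\[
\lambda\int_0^t\sum_u\sum_{v\sim u}\tau_w(u)\big[\tau_{t-w}(x-u)\tau_{t-w}(x+z-v)+\tau_{t-w}(x-v)\tau_{t-w}(x+z-u)\big]dw.
\]
The sum of this over $x$ equals $2\beta\int_0^tm(w)\,D*\tau_{t-w}*\tau_{t-w}(z)\,dw$, which is at most $4g(z)$. This proves \eqref{d1}.

For $z=0$, \eqref{d2} follows from \eqref{d1} and $h(0)\ge1$. For $z\neq0$, take infection paths from $(0,0)$ to $(x,T)$ and from $(z,0)$ to $(x+z',T)$. The case in which they are disjoint contributes at most the first term, by the BK inequality. Otherwise they first meet at a time $w$, through an arrow from some $u$ to a neighbour $v$. They are disjoint before $w$, and both endpoints are reached from $(v,w)$. By \eqref{d1}, this case contributes at most
\[
\lambda\int_0^T\sum_u\sum_{v\sim u}\big[\tau_w(u)\tau_w(v-z)+\tau_w(v)\tau_w(u-z)\big]\,dw\cdot2h(z')=2h(z)h(z').
\]
Finally $\|g\|_1\le4\beta T$, and summing \eqref{d1} over $z$ bounds $\E|\xi_t|^2$.
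\end{proof}

The following criterion is proved by counting paths, as in Kesten's argument presented in \cite{CD83}. Here one step of a path is a whole block of time.

\begin{lemma}\label{surv}
There is $\eta_0>0$ such that the following holds for all large $d$. If $1\le\beta\le1+3s$ and $m(t)\ge2$ for some $t\le e^{\eta_0d}$, then the process survives with positive probability.
\end{lemma}
\begin{proof}
Let $T\le e^{\eta_0d}$ be the first time at which $m(T)=2$, and take $g,h$ as in Lemma \ref{diag}. Put $\mu=\tau_T/2$, which is a probability distribution.

\medskip
\noindent{\bf Step 1: the norm of $g$.} Since $e^{(\beta-1)d/4}\le e^{3/8}<2$, we have $T>d/4$. For $t\le d/4$, \eqref{heat} and \eqref{tau} give $\|\tau_t\|_\infty\le2e^{-\kappa t/2}$. For $d/4\le t\le T$ we have $\|\tau_t\|_\infty\le m(t-d/4)\|\tau_{d/4}\|_\infty$. Hence
\begin{equation}\label{sup}
\|\tau_t\|_\infty\le4\exp\big(-\tfrac\kappa2\min(t,d/4)\big),\qquad t\le T.
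\end{equation}
By Young's inequality, $\|D*\tau_t*\tau_t\|_2$ is at most $4\|D\|_2=4\sqrt s$, and also at most $2\|\tau_t\|_2\le2(2\|\tau_t\|_\infty)^{1/2}$. Integrating the smaller of these bounds gives
\begin{equation}\label{g2}
\|g\|_2\le C\sqrt s\log d+CTe^{-\kappa d/16}.
\end{equation}

\noindent{\bf Step 2: the walk with steps $\mu$.} Put $\bar D=(\delta_0+D)/2$. We claim that
\[
\P(x\in\xi_T\mid\xi_{T-1})\ge c\sum_{y\in\xi_{T-1}}\bar D(x-y).
\]
If $x\in\xi_{T-1}$, the left side is at least $e^{-1}$. Otherwise let $n\le2d$ be the number of infected neighbours of $x$. It suffices that, during $[T-1,T]$, the vertex $x$ has no recovery mark, and some infected neighbour has no recovery mark and sends an arrow to $x$. This has probability
\[
e^{-1}\big[1-\big(1-e^{-1}(1-e^{-\lambda})\big)^n\big]\ge cns,
\]
which proves the claim.

Since $m(T-1)\ge m(T)/m(1)\ge1$, it follows that $\mu\ge c_0\,\nu*\bar D$ for some probability distribution $\nu$ and an absolute constant $c_0\in(0,1)$. The Fourier transforms therefore satisfy
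\[
|\hat\mu|\le1-c_0+c_0(1+\hat D)/2\le e^{-c_0(1-\hat D)/2}.
\]
Thus $\|\mu^{*2j}\|_\infty\le p_{c_0j}(0)$. We use this with \eqref{heat} for $j>d$, and we use $\|\mu^{*2j}\|_\infty\le\|\mu\|_\infty$ with \eqref{sup} for $j\le d$. For large $d$ we obtain
\begin{equation}\label{green}
\sum_{j\ge1}\|\mu^{*2j}\|_\infty\le2de^{-\kappa d/8}+\sum_{j>d}(1+c_0j/d)^{-\kappa d}\le e^{-c_1d}.
\end{equation}

Let $\Gamma=\sum_{j\ge0}\mu^{*2j}$ and $\theta=\frac12\sum_zh(z)(\Gamma*h)(z)$. By \eqref{green},
\[
2\theta\le(1+2\|g\|_2)^2+(1+8\beta T)^2e^{-c_1d}.
\]
Choose $\eta_0<\min(\kappa/16,c_1/2)$. Then \eqref{g2} shows that $\theta\le3/4$ for large $d$.

\medskip
\noindent{\bf Step 3: counting paths.} Let $W_n$ be the number of sequences $0=x_0,x_1,\dots,x_n$ such that for each $j$ there is an infection path from $(x_{j-1},(j-1)T)$ to $(x_j,jT)$. Different time blocks are independent. Therefore $\E W_n=2^n$ and
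\[
4^{-n}\E W_n^2=\sum_zQ^n(0,z),\qquad\text{where }Q(z,z')=\frac14\sum_x\P(x\in\xi_T^0,\ x+z'\in\xi^z_T).
\]
By \eqref{d2},
\[
Q(z,z')\le\mu^{*2}(z'-z)+\tfrac12h(z)h(z').
\]
Expand the $n$-th power of this bound according to the number $i$ of times the second term is used. The part before its first use contributes at most $(\Gamma*h)(0)$, each stretch between two uses contributes at most $\theta$, and the part after its last use contributes $\|h\|_1$. Hence
\[
4^{-n}\E W_n^2\le1+\tfrac12(\Gamma*h)(0)\|h\|_1\sum_{i\ge1}\theta^{i-1}.
\]
The right side is finite and does not depend on $n$. By the Cauchy--Schwarz inequality, $\P(\xi_{nT}\ne\emptyset)\ge\P(W_n>0)$ is bounded away from zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
Suppose that $m(t)>2$ at $\lambda_c$ for some $t\le e^{\eta_0d}$. By continuity, the same holds for some $\lambda<\lambda_c$ with $1\le\beta\le1+3s$. Lemma \ref{surv} then gives survival below $\lambda_c$, which is impossible.
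\end{proof}

\section{Proof of Proposition \ref{p2}}\label{s4}

Let $\lambda=\lambda_c$. We may assume that $|B|\ge2$. Let $(B_u)_{u\ge0}$ be the system of coalescing random walks started from $B$, with generator
\[
\cG f(B)=\lambda\sum_{(b,y)}\big[f(B^{b,y})-f(B)\big].
\]
Let $\sigma$ be the first time at which $|B_u|=1$. These walks play the part of the ancestral lines of the points of $B$, and $\sigma$ that of the age of their most recent common ancestor.

Dropping the collision terms from \eqref{hier} gives
\[
\frac{d}{dt}m_t(B)\le\cG m_t(B)+(\beta-1)|B|m_t(B).
\]
Put $H_u=\exp\big((\beta-1)\int_0^u|B_w|\,dw\big)$. Then $H_um_{t-u}(B_u)$ is a bounded submartingale for $0\le u\le t$. By optional stopping, for any cutoff $S\le t$,
\begin{equation}\label{fk}
m_t(B)\le\E\big[H_\sigma m(t-\sigma);\,\sigma\le S\big]+\E\big[H_Sm_{t-S}(B_S);\,\sigma>S\big].
\end{equation}
The two terms correspond to close and to distant relatives, as with the cutoff times of \cite{DP99,Hong23}. The second term vanishes when $S=t$.

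\subsection{The tree}

Take $S=t$ in \eqref{fk} and integrate over $t\le T$. This gives $U(B)\le\E[H_\sigma;\sigma<\infty]$.

Let $f(B)=(2s)^{r(B)}$. A set with $|B|\ge2$ has at most $|B|$ lowering moves, at most $2|B|$ other inner moves and at most $N|B|$ outer moves. Hence
\[
\lambda\sum_{(b,y)}f(B^{b,y})\le\beta\big(\tfrac12+2s+2s\big)|B|f(B)\le|B|f(B).
\]
The last step uses $N>25$ and the bound $\beta\le N/(N-2)$ from \eqref{oldtree}. It follows that $H_{u\wedge\sigma}f(B_{u\wedge\sigma})$ is a nonnegative supermartingale. Since $f=1$ on singletons, we get $\E[H_\sigma;\sigma<\infty]\le(2s)^{r(B)}$. This proves part (b).

\subsection{The lattice}

Let $\eta=\min(\eta_0,\kappa/2)$ and $T=e^{\eta d}$. Write $r=r(B)$, so that $1\le r\le d$. Fix a point of $B$, and for each nonconstant coordinate choose a point of $B$ that differs from it in that coordinate. These points form a subset of rank $r$ with at most $r+1$ elements. As $m_t$ is decreasing in $B$, we may assume that $|B|\le r+1$.

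For $t\le T$ we use \eqref{fk} with $S=\min(t,d)$. For $u\le d$ we have $H_u\le e^{3(r+1)/2}\le e^{3r}$.

\medskip
\noindent{\bf Close relatives.} By Proposition \ref{p1}, the first term of \eqref{fk} is at most $2e^{3r}\P(\sigma\le d)$. To bound this probability, put $n=\lfloor d/2\rfloor$ and
\[
\psi(i)=\sum_{j=i}^nj!\,d^{-j},
\]
with $\psi(i)=0$ for $i>n$. Then $\psi(0)\ge1$ and $\psi(i)\le2\,i!\,d^{-i}$.

Before time $\sigma$, a rank $i$ decreases by one at rate at most $2i\lambda$. It increases by one at rate at least $2\lambda(2d-2i)$, which is at least $2\lambda d$ if $i\le n$. So for $1\le i\le n$ the drift of $\psi(r(B_u))$ is at most
\[
2i\lambda\,(i-1)!\,d^{-(i-1)}-2\lambda d\,i!\,d^{-i}=0.
\]
For $i=n+1$ the drift is at most $2(n+1)\lambda\,n!\,d^{-n}\le2^{1-n}$, and for larger $i$ it is zero. Therefore
\begin{equation}\label{close}
\P(\sigma\le d)\le\E\,\psi(r(B_{\sigma\wedge d}))\le2\,r!\,d^{-r}+d\,2^{1-n}.
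\end{equation}

\noindent{\bf Distant relatives.} We need only consider $t>d$. If $\sigma>d$, then some two of the walks have not met by time $d$. Until they meet, two walks move independently, each at rate $\beta\ge1$. So for any $z$, the probability that a given pair has not met and has difference $z$ at time $d$ is at most $p_{2d}(0)\le3^{-\kappa d}$.

Now $m_{t-d}(B_d)$ is at most the value of $m_{t-d}$ on this pair, and
\[
\sum_zm_{t-d}(\{0,z\})=\E|\xi_{t-d}|^2\le2+16\beta T
\]
by Proposition \ref{p1} and Lemma \ref{diag}. Hence the second term of \eqref{fk} is at most
\begin{equation}\label{far}
e^{3r}(d+1)^2\,3^{-\kappa d}\,(2+16\beta T).
\end{equation}

Recall that $T\le e^{\kappa d/2}$. Combining \eqref{close} and \eqref{far}, we find for large $d$ and all $t\le T$ that
\[
m_t(B)\le e^{3r}\big(4\,r!\,d^{-r}+e^{-cd}\big).
\]
By \eqref{fact}, $e^{-cd}\le r!\,(cd)^{-r}$. Since $r\ge1$, we conclude that $m_t(B)\le r!\,(\rho s)^r$ for an absolute constant $\rho$. As $I\ge T$, the same bound holds for $U(B)$. This proves part (a). \qed

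\section{Computation of the first coefficients}\label{s5}

We treat both graphs at once, with $\iota=1$ for lattices and $\iota=0$ for trees. The following shapes are needed. On the lattice, the edges in each description are parallel to distinct axes.
\begin{itemize}
\item $P_j$ consists of the two ends of a path with $j$ edges, so that $P_1=E$.
\item $J$ and $F$ consist of all vertices of a path with two and three edges respectively.
\item $J'$ is obtained from $F$ by removing one interior vertex.
\item $X$ consists of all vertices of a star with three edges, and $Y$ of its three leaves.
\end{itemize}
The equation $v_0=Lv_0$ gives these values:
\[
\begin{array}{c|cccccccc}
v_0&E&P_2&P_3&J&J'&F&Y&X\\\hline
\text{lattice}&1&2&6&2/3&10/9&1/3&2/3&1/2\\
\text{tree}&1&1&1&2/3&5/9&1/3&2/3&1/2
\end{array}
\]
For example, $3v_0(J')=v_0(P_2)+(1+\iota)v_0(J)$ and $4v_0(F)=2v_0(J)$.

On the lattice, $v_0$ vanishes on the unit square, which has no lowering move. It also vanishes on any set in which some coordinate takes two values at distance $2$ or more, since lowering moves never make that coordinate constant. For $\bar P=\{0,2e_1\}$ and $\bar J=\{0,e_1,2e_1\}$, the only nonzero terms in \eqref{rec} with $k=1$ come from moving an endpoint inwards. Hence
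\[
v(\bar P)=s+O(s^2),\qquad v(\bar J)=\tfrac23s+O(s^2).
\]

Put $\alpha=1-sv(E)$, so that $\alpha v=(L+sM_0+s^2M_1)v$ on sets with at least two points. Listing the moves of $E$, $P_2$ and $J$, and absorbing into $O(s^2)$ the terms just shown to vanish at leading order, we get
\begin{align*}
\alpha v(E)&=1-sv(E)+\iota s\big[v(\bar P)-v(\bar J)\big]+s\big(1-(1+\iota)s\big)\big[v(P_2)-v(J)\big],\\
\alpha v(P_2)&=(1+\iota)\big[v(E)-sv(J)\big]+s\big[v(P_3)-v(J')\big]+O(s^2),\\
3\alpha v(J)&=2v(E)+s\big[2v(P_2)-(4-2\iota)v(J)+2v(J')-2v(F)+v(Y)-v(X)\big]+O(s^2).
\end{align*}
The term $2\iota v(J)$ in the last line arises when an end of $J$ moves to the fourth corner of its square. The first equation yields
\[
v_1(E)=v_0(P_2)-v_0(J),\qquad v_2(E)=v_1(P_2)-v_1(J)+\iota\big(\tfrac13-v_1(E)\big),
\]
and the other two yield $v_1(P_2)$ and $v_1(J)$. The results are
\[
\begin{array}{c|cccc}
&v_1(E)&v_1(P_2)&v_1(J)&v_2(E)\\\hline
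\text{lattice}&4/3&74/9&163/54&227/54\\
\text{tree}&1/3&10/9&47/54&13/54
\end{array}
\]
These are the values stated in Theorems \ref{t1} and \ref{t2}. Finally, on the lattice,
\[
\lambda_c=\frac{s}{1-s-\frac43s^2-\frac{227}{54}s^3+O(s^4)}=s+s^2+\tfrac73s^3+\tfrac{425}{54}s^4+O(s^5),
\]
which is the last assertion of Theorem \ref{t1}.

\end{document}
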